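\documentclass[11pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\xZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\mez}{\frac12}
\newcommand{\tD}{\widetilde\Delta}

\title{A short proof of well-posedness for the gravity water waves equations
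below the Lipschitz threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Alazard, Burq and Zuily on gravity water
waves with non-Lipschitz initial velocity. As in their work, the dimension, the
size of the data and the bottom are arbitrary. We go below the Lipschitz
threshold by $1/16$ derivative for one-dimensional surfaces and by $1/8$
otherwise, in place of $1/24$ and $1/12$.

The proof uses no paradifferential calculus and no parametrix. The velocity and
the acceleration of the surface solve a system of differential equations. For
this system, Sobolev estimates follow by integration by parts and Strichartz
estimates by freezing the coefficients. Uniqueness follows from a relative
energy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

We study an incompressible and irrotational fluid which moves under gravity,
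without surface tension, between a fixed bottom and a free surface
$\{y=\eta(t,x)\}$, $x\in\xR^d$. The Cauchy problem was solved in \cite{ABZ3}
when the trace of the velocity on the surface belongs to $H^s$ with $s>1+d/2$,
so that it is Lipschitz. Alazard, Burq and Zuily then showed in \cite{ABZ} that
dispersion allows one to cross this threshold. They prove tame estimates for
the paralinearization of the Dirichlet-Neumann operator, reduce the system to a
scalar paradifferential equation, and construct a semi-classical parametrix in
regularized Lagrangian coordinates. They then use Strichartz estimates a second
time to compare two solutions.

Our purpose is to prove their theorem without any of these steps. There are
three ingredients.
\begin{itemize}
\item On the trace of the velocity, the normal derivative acts as a symmetric
\emph{differential} operator $\cD$. An exact identity shows that $\cD$ is
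positive on traces of fields with small divergence and curl. This identity
replaces the paralinearization.
\item At frequency $\lambda$, one may freeze all the coefficients in balls of
radius $\lambda^{-3/4}$ carried by the flow, during a time $\lambda^{-1/4}$.
This is longer than the time $\lambda^{-1/3}$ on which the parametrix of
\cite{ABZ} is built. Hence we only need the dispersion of the constant
coefficient equation.
\item Two solutions are compared by means of one functional, which is a variant
of the distance of Ifrim, Pineau, Tataru and Taylor \cite{IPTT}. No Strichartz
estimate for differences is needed.
\end{itemize}
Persistence of regularity and continuity in time come out of the same
\emph{a priori} estimate.

\subsection{The equations and the fluid domain}

We write $\nabla=\nabla_x$, $\partial=\nabla_{x,y}$ and $\Delta=\Delta_{x,y}$.
A vector of $\xR^{d+1}$ is written $w=(w',w_y)$, and $e_y=(0,1)$. Given a
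connected open set $\cO\subset\xR^d\times\xR$, called the container, and a
Lipschitz function $\eta$, set
\[
\Omega=\{(x,y)\in\cO: y<\eta(x)\},\quad \Sigma=\{y=\eta(x)\},\quad
\zeta=\nabla\eta,\quad N=(-\zeta,1).
\]
Nothing is required of the bottom except that, for some $h>0$,
\begin{equation}\label{depth}
\{(x,y): y>\eta(x)-h\}\subset\cO .
\end{equation}
As in \cite{ABZ3}, the container is understood to contain a strip around the
free surface. What lies above that strip plays no role, and we have included it
in $\cO$. Notice that $\Omega$ is connected.

Let $H^{1,0}(\Omega)$ be the space of functions $\theta\in H^1_{loc}(\Omega)$
with $\partial\theta\in L^2(\Omega)$ and $\theta|_\Sigma=0$. The
\emph{variational extension} of $f\in H^{1/2}(\xR^d)$ is the unique function
$u$ such that $\partial u\in L^2(\Omega)$, $u|_\Sigma=f$ and
$\int_\Omega\partial u\cdot\partial\theta=0$ for all $\theta\in H^{1,0}(\Omega)$.
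The Lax-Milgram and Poincar\'e lemmas give
\begin{equation}\label{var}
\|\partial u\|_{L^2(\Omega)}+\|u\|_{L^2(\eta-h<y<\eta)}
\le C(h,\|\zeta\|_{L^\infty})\|f\|_{H^{1/2}} .
\end{equation}

The velocity is $v=\partial\phi$, where $\phi$ is the variational extension of a
function $\psi$. With $G(\eta)\psi=N\cdot v|_\Sigma$ and $g>0$, the
Zakharov-Craig-Sulem system is
\begin{equation}\label{WW}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi+g\eta+\mez|\nabla\psi|^2
-\mez\frac{(\zeta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\zeta|^2}=0 .
\end{equation}
The trace of $v$ on $\Sigma$ is $U=(V,B)$, where
\[
B=\frac{\zeta\cdot\nabla\psi+G(\eta)\psi}{1+|\zeta|^2},\qquad V=\nabla\psi-B\zeta .
\]
In terms of $U$, the system \eqref{WW} reads
\begin{equation}\label{WW2}
\partial_t\eta=U\cdot N,\qquad \partial_t\psi-B\partial_t\eta=-g\eta-\tfrac12|U|^2 .
\end{equation}
The pressure $P$ and the Taylor coefficient $a$ are defined at fixed time, as in
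\cite[Definition 1.5]{ABZ3}. If $R$ is the variational extension of
$g\eta+\mez|U|^2$, then
\[
P=R-gy-\tfrac12|v|^2,\qquad a=-\partial_yP|_\Sigma .
\]

\subsection{Known regularity thresholds}

Well-posedness in Sobolev spaces for large data goes back to Wu
\cite{Wu2,Wu3} in infinite depth and to Lannes \cite{Lannes} in finite depth.
Write the assumption on the velocity as $U\in H^s$ with $s>1+d/2-\mu$. Then
$\mu=0$ in \cite{ABZ3}, and the scaling corresponds to $\mu=1/2$. The theorem of
\cite{ABZ} gives $\mu=1/24$ for $d=1$ and $\mu=1/12$ for $d\ge2$.

Ai \cite{Ai1} raised these values to $1/10$ and $1/5$, and then reached $1/8$
for $d=1$ in \cite{Ai2}. He starts from the paradifferential reduction of
\cite{ABZ} and uses a wave packet parametrix. In infinite depth, normal form
methods go further. Ai, Ifrim and Tataru \cite{AIT} obtained $\mu=1/4$ for $d=1$
in holomorphic coordinates. For small data and $d\ge2$, Ifrim, Pineau and Tataru
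\cite{IPT} recently came within $1/12$ derivative of the scaling, and reached it
in high dimension. The range of $s$ in the next statement is thus already
covered by \cite{Ai1}. Our contribution is the proof.

\subsection{Main result}

We write $C^\rho=W^{\rho,\infty}$ for the H\"older spaces, and
$\cH^s=H^{s+\mez}\times H^{s+\mez}\times (H^s)^{d+1}$.

\begin{theo}\label{main}
Let $d\ge1$. Set $p=4$ if $d=1$ and $p=2$ if $d\ge2$, and assume that
\[
s>1+\frac d2-\mu,\qquad 1<r<s+\mu-\frac d2,\qquad\text{where }\ \mu=\frac1{4p}.
\]
Let $(\eta_0,\psi_0)$ be such that $(\eta_0,\psi_0,U_0)\in\cH^s$, condition
\eqref{depth} holds for some $h>0$, and $a_0\ge c$ for some $c>0$. Then, for some
$T>0$, the system \eqref{WW} has exactly one solution on $[0,T]$ with these data
and with the following properties:
\begin{enumerate}
\item $\eta,\psi\in C^0([0,T];H^{s+\mez})\cap L^p([0,T];W^{r+\mez,\infty})$;
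\item $V,B\in C^0([0,T];H^{s})\cap L^p([0,T];W^{r,\infty})$;
\item condition \eqref{depth} holds on $[0,T]$ with $h/2$ in place of $h$;
\item $a\ge c/2$ on $[0,T]\times\xR^d$.
\end{enumerate}
\end{theo}

Since $1/16>1/24$ and $1/8>1/12$, this contains the main theorem of \cite{ABZ}.

We use no result of \cite{ABZ} or of the later papers. Apart from textbook
elliptic theory and harmonic analysis (see Appendix \ref{app}), we only need the
existence of regular solutions, which is also the starting point of the
construction in \cite{ABZ}.

\begin{theo}[{\cite[Theorem 1.2]{ABZ3}}]\label{smooth}
Let $s_1>1+d/2$. If $(\eta_0,\psi_0,U_0)\in\cH^{s_1}$, if \eqref{depth} holds and
if $a_0\ge c>0$, then for some $T>0$ the system \eqref{WW} has a solution with
these data such that $(\eta,\psi,U)\in C^0([0,T];\cH^{s_1})$ and such that
properties $3$ and $4$ above hold.
\end{theo}

We shall apply it to $H^\infty$ data with $s_1=s+1$, and we need no information
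on $T$.

\subsection{Reduction to a differential system}

Let $D_t=\partial_t+V\cdot\nabla$, and let $A=aN-ge_y$ be the acceleration of the
particles on the surface. Our unknowns are $U$ and $A$. They determine the other
ones by algebraic formulas:
\begin{equation}\label{recover}
a=g+A_y,\qquad \nabla\eta=-\frac{A'}{g+A_y},\qquad\nabla\psi=V+B\nabla\eta .
\end{equation}
We shall see that
\begin{equation}\label{system}
D_tU=A,\qquad D_tA+a\cD U=-\partial Q|_\Sigma ,
\end{equation}
where $Q=(\partial_t+v\cdot\partial)P$ and, with the convention $\nabla_{d+1}=0$,
\begin{equation}\label{defD}
(\cD W)_i=\sum_{k=1}^{d+1}(N_k\nabla_i-N_i\nabla_k)W_k,\qquad 1\le i\le d+1 .
\end{equation}
The only nonlocal term is $\partial Q$, and it is as regular as $A$.

The idea of differentiating Euler's equation along the flow, and of replacing
the normal derivative of $v$ by tangential ones, is due to Wu \cite{Wu2,Wu3}. The
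elliptic equation for $Q$ was used by Christodoulou and Lindblad \cite{CL}; see
also \cite{dP,IPTT}. What we add is a way to use \eqref{system} at fractional
regularity with no singular integral or symbolic calculus.

\subsection{Strichartz estimates}

Let us explain the value of $\mu$. Localize a wave of frequency $\lambda$ in a
ball of radius $\ell$ whose center moves with the fluid. Relative to the fluid,
the group velocity is $\lambda^{-1/2}$. So the cut-off creates an error
$\lambda^{-1/2}\ell^{-1}$ per unit of time. If $V$ is Lipschitz, replacing it by
its value at the center creates an error $\lambda\ell$. Both errors equal
$\lambda^{1/4}$ when $\ell=\lambda^{-3/4}$, and freezing $a\cD$ costs no more.

On time intervals of length $\lambda^{-1/4}$ we can therefore use the
$L^p_tL^\infty_x$ estimate for $e^{it|D|^{1/2}}$, which gains $1/(2p)$ derivative
over the Sobolev embedding. Adding up $\lambda^{1/4}$ intervals loses $1/(4p)$
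derivative, and this leaves $\mu=1/(4p)$.

Frequency dependent time intervals were used by Bahouri and Chemin \cite{BC},
Tataru \cite{Tataru}, and Burq, G\'erard and Tzvetkov \cite{BGT}. We adapt their
length to the size of the coefficients as in \cite{Tataru,Ai1}. The length
$\lambda^{-3/4}$ also appears in \cite{Ai1}, as the width of the wave packets.

\section{Tame estimates for the velocity and the pressure}\label{S2}

\subsection{Notations}

Fix $s,r,h,c$ as in Theorem \ref{main}. Then $s>d/2+7/8$. In particular $s>1$
and $H^{s-\mez}\subset C^{1/3}$. The $L^2$ norm is denoted by $\|\cdot\|$. For
$\eps\in[0,1]$, let $H^\tau_\eps$ be the space with norm
\[
\|f\|_\tau=\|f\|_{H^\tau}+\eps\|f\|_{H^{\tau+1}} .
\]
The reader may take $\eps=0$ until \S\ref{S54}, where a small positive $\eps$
takes the place of a blow-up criterion. H\"older norms enter through the quantity
\[
K=1+\|U\|_{C^{1+\nu}}^2+\|\eta\|_{C^{3/2+\nu}}^2,\qquad \nu=\min(r-1,1/4).
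\]

\begin{defi}
A \emph{state of size $M$} is a pair $(\eta,\psi)$ which satisfies \eqref{depth}
with $h/2$ in place of $h$, and such that
$\|\eta\|_{s+\mez}+\|\psi\|_{s+\mez}+\|U\|_s\le M$.
A \emph{solution of size $M$} on $[0,T]$ is a solution of \eqref{WW} which is a
state of size $M$ at each time, with $(\eta,\psi,U)\in C^0([0,T];\cH^s)$ and
$K\in L^1(0,T)$.
\end{defi}

The constants implied by $\les$ and $O(\cdot)$ may depend on $M$ and on the fixed
parameters. They never depend on $\eps$, $K$, $\cO$ or the frequency.

In this section we consider a state of size $M$. Let $z=y-\eta(x)$, $\delta=h/4$
and $\cS=\{-\delta<z<0\}$. Functions on $\cS$ are regarded as functions of
$(x,z)$, and $\nabla$ and the Littlewood-Paley blocks $\Delta_j$ act at fixed $z$.
The symbols $\partial$, $\Delta$, $\dv$, $\curl$ keep their physical meaning, so
that
\[
\partial=(\nabla,0)+N\partial_z .
\]
We shall use the spaces
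\[
X^\tau=\bigl\{w\in L^2_zH_\eps^{\tau+\mez}:\ \partial_zw\in L^2_zH_\eps^{\tau-\mez}\bigr\}
\subset C^0_zH^\tau_\eps,\qquad z\in[-\delta,0].
\]

\begin{rema}\label{layer}
The lower boundary of $\cS$ is harmless. If $u$ is harmonic and square integrable
in $\{-2\delta<z<0\}$, then its $L^2$ norm controls all its derivatives
$\partial^ku$ in $L^2\cap L^\infty$ on the layer $\{-3\delta/2<z<-\delta/4\}$. By
\eqref{A4}, it also controls their traces on $\{z=-\delta\}$ in
$H^{s+\mez}_\eps$. By \eqref{var}, this applies to $\phi$ and $R$.
\end{rema}

\subsection{Two identities and a maximum principle}

In this paragraph $\eta$ is any Lipschitz function and the width $\delta$ is
arbitrary. The vector fields $N_k\nabla_i-N_i\nabla_k$ are divergence free and
antisymmetric in $(i,k)$. Hence $\cD$ is symmetric for the $L^2(\xR^d)$ product,
on the domain $H^1$.

For a vector field $w$ on $\cS$, set $\cL w=(\dv w,\curl w)$, where
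$\curl w=(\partial_iw_k-\partial_kw_i)_{i<k}$. We sum over repeated indices.
Since $N_k\nabla_i-N_i\nabla_k=N_k\partial_i-N_i\partial_k$, at each level $z$ we
have
\begin{equation}\label{Dw}
(\cD w)_i=N_k\partial_iw_k-N_i\dv w .
\end{equation}
Since $N\cdot\partial=|N|^2\partial_z-\zeta\cdot\nabla$, it follows that
\begin{equation}\label{CR}
|N|^2\partial_zw=\cD w+\zeta\cdot\nabla w+O(|\cL w|).
\end{equation}
The following identities are classical. The second one is Rellich's.

\begin{lemm}
Let $w\in H^1(\cS)$ be a real vector field. If its traces belong to $H^1(\xR^d)$,
then
\begin{equation}\label{green}
\|\partial w\|^2=\|\cL w\|^2+\Bigl[\langle\cD w,w\rangle\Bigr]_{z=-\delta}^{z=0}.
\end{equation}
For any $w\in H^1(\cS)$ and any bounded Lipschitz vector field $X$,
\begin{equation}\label{rellich}
\biggl|\Bigl[\int\bigl((X\cdot w)(w\cdot N)-\tfrac12|w|^2X\cdot N\bigr)dx\Bigr]_{z=-\delta}^{z=0}\biggr|
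\les\int_\cS\bigl(|X||w||\cL w|+|\partial X||w|^2\bigr).
\end{equation}
\end{lemm}

\begin{proof}
In the variables $(x,z)$, only $\zeta$ appears in these formulas, and not its
derivatives. So we may mollify $w$ and $\eta$. Then we apply the divergence
theorem to
\begin{align*}
\partial_k(w_i\partial_iw_k-w_k\dv w)&=\partial_kw_i\,\partial_iw_k-(\dv w)^2
=|\partial w|^2-|\cL w|^2,\\
\partial_k\bigl((X\cdot w)w_k-\tfrac12|w|^2X_k\bigr)
&=(X\cdot w)\dv w+X_iw_k(\partial_kw_i-\partial_iw_k)+O(|\partial X||w|^2).
\end{align*}
By \eqref{Dw}, the flux in the first line is $w\cdot\cD w$.
\end{proof}

We say that a harmonic function $u$ on $\Omega$ is \emph{admissible} if, for
every $\sigma>0$, one has $\partial u\in L^2(\Omega\cap\{z<-\sigma\})$ and
$\int\partial u\cdot\partial\theta=0$ for all $\theta\in H^{1,0}(\Omega)$ vanishing
for $z>-\sigma$. Constants and variational extensions are admissible. An
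admissible function remains so when restricted to the part of $\Omega$ under a
lower graph. If $u$ is admissible and uniformly continuous near $\Sigma$, then
\begin{equation}\label{max}
\sup_\Omega|u|\le\sup_\Sigma|u| .
\end{equation}
Indeed, for $m>\sup_\Sigma|u|$ we may take $\theta=(\pm u-m)_+$. This gives
$\partial\theta=0$, and so $\theta=0$ since $\Omega$ is connected.

\subsection{The Dirichlet problem}

\begin{prop}\label{dirichlet}
Let $u\in H^1(\cS)$ and $\Delta u=F$. Then, whenever the right-hand side is finite,
\[
\|\partial u\|_{X^{s-\mez}}\les
\|F\|_{L^2_zH_\eps^{s-1}}+\|u|_{z=0}\|_{s+\mez}+\|u|_{z=-\delta}\|_{s+\mez}.
\]
\end{prop}

\begin{proof}
Denote the right-hand side by $\mathcal N$. In the variables $(x,z)$, approximate
$\eta$, $F$ and the two traces by $H^\infty$ functions. The solutions of the
corresponding Dirichlet problems belong to $H^\infty(\cS)$ and converge weakly to
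$u$ in $H^1(\cS)$. So we may assume that all the norms below are finite.

Set $w=\partial u$, $w_j=\Delta_jw$ and $\lambda=2^j$. Let $|\cdot|_b$ be the $L^2$
norm on the two boundaries of $\cS$, and write $W^{\tan}=W'+\zeta W_y$. One has
\[
W_y(W\cdot N)-\tfrac12|W|^2=\tfrac12\bigl(|N|^2W_y^2-|W^{\tan}|^2\bigr).
\]
We use \eqref{rellich} with $X=(z+\delta)e_y$ and with $X=ze_y$, and then
\eqref{green}. This gives
\[
|w_j|_b^2\les|w_j^{\tan}|_b^2+\|w_j\|\|\cL w_j\|+\|w_j\|^2,\qquad
\|\partial w_j\|^2\les\|\cL w_j\|^2+\lambda|w_j|_b^2 .
\]
As $\lambda\|w_j\|\les\|\partial w_j\|+\|w_j\|$, we deduce that
\[
\lambda^2\|w_j\|^2+\|\partial_zw_j\|^2
\les\|\cL w_j\|^2+\lambda|w_j^{\tan}|_b^2+\lambda\|w_j\|^2 .
\]
Now $\cL w=(F,0)$ and $w^{\tan}=\nabla u$. Therefore
\[
|\cL w_j|\les|\Delta_jF|+|[\Delta_j,\zeta]\partial_zw|,\qquad
w_j^{\tan}=\Delta_j\nabla u-[\Delta_j,\zeta]w_y .
\]
Multiply by $\lambda^{2s-2}(1+\eps\lambda)^2$ and sum over $j$. The commutators
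gain $1/4$ derivative, by \eqref{A7} with $\tau=s-1$ and $\tau=s-\mez$. We obtain
\[
\|w\|_{X^{s-\mez}}\les\mathcal N+\|w\|_{X^{s-\frac34}} .
\]
By interpolation and absorption, the last term may be replaced by
$\|w\|_{H^1(\cS)}$. By \eqref{CR} it may then be replaced by $\|w\|_{L^2_zH^1}$,
and finally by $\|w\|$, since $s>1$. The variational estimate
$\|w\|\les\mathcal N$ completes the proof.
\end{proof}

\subsection{The velocity and the pressure}

Set $\wp=P+gy=R-\mez|v|^2$. Then $\Delta\wp=\Delta P=-|\partial v|^2$. Since $P=0$
on $\Sigma$, we have $\wp|_\Sigma=g\eta$, $\partial P|_\Sigma=-aN$ and
$\partial\wp|_\Sigma=-A$.

\begin{prop}\label{vP}
For a state of size $M$,
\begin{gather}
\|v\|_{X^s}+\|\partial v\|_{C^0_zH^{s-1}_\eps}+\|\partial v\|_{L^6_zL^\infty}
+\|\partial\wp\|_{X^{s-\mez}}+\|A\|_{s-\mez}\les1,\label{sob}\\
|P+az|\les|z|^{5/4}\quad\text{in }\cS,\label{taylor}\\
\|\partial v\|_{C^\nu(\cS)}^2+\|\partial P\|_{C^{1/2+\nu}(\cS)}
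+\|\partial^2P\|_{L^2_zL^\infty}\les K.\label{hold}
\end{gather}
\end{prop}

\begin{proof}
We use Remark \ref{layer} at the lower boundary without further mention.

\emph{Step 1: Sobolev bounds.} Proposition \ref{dirichlet} applied to $\phi$ gives
$\|v\|_{X^{s-1/2}}\les1$. Both traces of $v$ are bounded in $H^s_\eps$, and
$\cL v=0$. So \eqref{green} applied to $\Delta_jv$, together with \eqref{A7}, gives
\[
\|(\nabla,\partial_z)v\|_{L^2_zH^\tau_\eps}\les1+\|\partial_zv\|_{L^2_zH_\eps^{\tau-1/4}},
\qquad 0<\tau\le s-\tfrac12 .
\]
Taking $\tau=s-\frac34$ and then $\tau=s-\mez$, we get $\|v\|_{X^s}\les1$. By
\eqref{CR} and \eqref{A2}, $\partial v$ is then bounded in
$C^0_zH_\eps^{s-1}\cap L^2_zH_\eps^{s-1/2}$. This space embeds in
$L^6_zH^{s-5/6}\subset L^6_zL^\infty$.

Next, \eqref{A1} shows that $|\partial v|^2$ is bounded in $L^2_zH_\eps^{s-1}$.
Proposition \ref{dirichlet} applied to $\wp$ gives the rest of \eqref{sob}. The
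estimate \eqref{taylor} follows, because
\[
X^{s-\mez}\subset C^{1/2}_zH^{s-1}\cap C^0_zH^{s-\mez}
\subset C^{1/4}_zH^{s-\frac34}\subset C_z^{1/4}L^\infty .
\]

\emph{Step 2: H\"older bounds.} In the variables $(x,z)$, the operator $\Delta$ is
uniformly elliptic and in divergence form. Its coefficients are polynomials in
$\zeta$, so they are $O(1)$ in $C^\nu$ and $O(K^{1/2})$ in $C^{1/2+\nu}$. The
Schauder estimate \eqref{schauder}, applied to $v(x,z)-U(x)$, gives
$\|\partial v\|_{C^\nu(\cS)}\les K^{1/2}$.

For the pressure we work in balls and half-balls of radius $\varrho\sim1/K$.
Rescale such a ball to unit size, subtract from $P$ its value at the center, and
divide by $\varrho$. The coefficients become $O(1)$ in $C^{1/2+\nu}$. The unknown
is $O(1)$ because $\partial P$ is bounded, and the source is $O(\varrho K)=O(1)$.
Hence \eqref{schauder} gives
$\|\partial P\|_{C^{1/2+\nu}(\cS)}\les\varrho^{-1/2-\nu}\les K$.

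Finally, $|\partial^2v|\les K^{1/2}/|z|$ because $\partial v$ is harmonic. So
$|\Delta\partial P|\les K/|z|$. The interior gradient estimate for $\partial P$, in
a ball of radius comparable to $|z|$, gives $|\partial^2P|\les K|z|^{\nu-1/2}$.
This is square integrable in $z$.
\end{proof}

\subsection{The material derivative of the pressure}

We first construct $Q$ at fixed time. It will be identified with
$(\partial_t+v\cdot\partial)P$ in \S\ref{S31}. Set
\[
\Theta=v\cdot\partial R+v\cdot\partial P .
\]

\begin{prop}\label{propQ}
If $K<\infty$, there is a function $Q$ on $\Omega$ such that $Q-\Theta$ is
admissible, $Q|_\Sigma=0$, and $\|\partial Q\|_{X^{s-1/2}}\les K$. In particular
$|\partial Q|\les K$ in $\cS$.
\end{prop}

\begin{proof}
Since $v$ and $R$ are harmonic,
\[
\Delta\Theta=2\,\partial v:\partial^2R+2\,\partial v:\partial^2P-v\cdot\partial|\partial v|^2 .
\]
The matrix $\partial v$ is symmetric, so
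$\partial^2R=\partial^2P+(\partial v)^2+(v\cdot\partial)\partial v$. The second
derivatives of $v$ cancel, and we find
\[
\Delta\Theta=F:=4\,\partial v:\partial^2P+2\tr(\partial v)^3 .
\]
By \eqref{A1}, at each level $z$,
\[
\|F\|_{s-1}\les\|\partial v\|_{L^\infty}\|\partial^2P\|_{s-1}
+\bigl(\|\partial^2P\|_{L^\infty}+\|\partial v\|_{L^\infty}^2\bigr)\|\partial v\|_{s-1}.
\]
By \eqref{sob} and \eqref{A2}, $\partial^2P=\partial^2\wp$ is bounded in
$L^2_zH^{s-1}_\eps$. With \eqref{hold}, we get $\|F\|_{L^2_zH_\eps^{s-1}}\les K$.

Let $\chi(x,y)$ be smooth with bounded derivatives, equal to $1$ for $z>-\delta/2$
and to $0$ for $z<-\delta$. Then $\Delta(\chi\Theta)$ vanishes outside $\cS$ and is
$O(K)$ in $L^2$. Let $Q_0\in H^{1,0}(\Omega)$ be the solution of
\[
\int_\Omega\partial Q_0\cdot\partial\theta=-\int_\Omega\Delta(\chi\Theta)\,\theta
\qquad\text{for all }\theta\in H^{1,0}(\Omega),
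\]
and set $Q=Q_0+(1-\chi)\Theta$. Then $Q-\Theta=Q_0-\chi\Theta$ is admissible, and it
is $O(K)$ in $L^2(-2\delta<z<0)$. By Remark \ref{layer},
$\|Q|_{z=-\delta}\|_{s+1/2}\les K$. Moreover $Q\in H^1(\cS)$, $\Delta Q=F$ and
$Q|_\Sigma=0$. We conclude by Proposition \ref{dirichlet}.
\end{proof}

\subsection{Passing to the limit}

\begin{lemm}\label{limit}
Let $\eps=0$ and $\sigma_n\to0$, and let $(\eta_n,\psi_n)$ be states of size $M$ in
the containers $\cO+\sigma_ne_y$. Assume that $\{y>b\}\subset\cO$ and
$\eta_n-\sigma_n\ge b+h/4$ for some bounded Lipschitz function $b$. If
$(\eta_n,\psi_n)\to(\eta,\psi)$ locally uniformly, then $(\eta,\psi)$ is a state of
size $M$ in $\cO$, and $(\zeta_n,U_n,A_n)\to(\zeta,U,A)$ locally uniformly.
\end{lemm}

\begin{proof}
Translate $\phi_n$ and $R_n$ by $-\sigma_ne_y$. By \eqref{var}, along a
subsequence they converge in $C^\infty_{loc}(\Omega)$ to harmonic functions with
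gradient in $L^2(\Omega)$. In the variables $(x,z)$, the functions $\phi_n$, $R_n$,
$v_n$, $\partial\wp_n$ are bounded in $H^1(\cS)$. So their traces converge weakly
to the traces of the limits, and also locally uniformly by \eqref{sob}.

It remains to see that the two limits are variational extensions. Let $\chi$ be a
Lipschitz cut-off, equal to $0$ for $y<b+h/8$ and to $1$ for $y>b+h/5$, and let
$\theta\in H^{1,0}(\Omega)$. Then $(1-\chi)\theta$ is a test function for every $n$,
while $\chi\theta$ is an $H^1$ limit of functions in $C_0^\infty(\Omega)$. So the
variational identity passes to the limit. This identifies $\phi$ and $U$, and then
$R$ and $A$. The limit does not depend on the subsequence.
\end{proof}

In particular, for a solution of size $M$, the function $A$ is continuous in
$(t,x)$.

\section{Sobolev estimates}\label{S3}

In this section and the next one, we consider a solution of size $M$ on $[0,T]$.

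\subsection{The equations for the velocity and the acceleration}\label{S31}

For smooth solutions the next result is a direct computation. We prove it for
rough ones, because this is needed for uniqueness.

\begin{prop}\label{eqs}
In the fluid domain one has
\[
\partial_t\phi=-R,\qquad(\partial_t+v\cdot\partial)v=-\partial\wp,\qquad
(\partial_t+v\cdot\partial)P=Q .
\]
On $(0,T)\times\xR^d$ the system \eqref{system} holds, and
$\|D_tA\|_{L^\infty}\les K$.
\end{prop}

\begin{proof}
Let $C_0$ be the space of continuous functions on $\xR^d$ vanishing at infinity.
By \eqref{WW2}, $\eta$ and $\psi$ belong to $C^1([0,T];C_0)$.

\emph{Step 1: time derivative of an extension.} Let $u(t)$ be the variational
extension of $f(t)$, and set $m=\partial_yu|_\Sigma$. Assume that $\partial_tf$ and
$m$ belong to $L^1(0,T;C_0)$ and that $\|\partial u\|_{C^\nu(\cS)}\les K$. Let
$\dot u(t)$ be admissible, with $\|\dot u\|_{C^\nu(\cS)}\les K$ and
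\[
\dot u|_\Sigma=\partial_tf-m\,\partial_t\eta .
\]
We claim that $\partial_tu=\dot u$. On the graph of $\min(\eta(t),\eta(t+\sigma))$,
Taylor's formula in $y$ gives
\begin{multline*}
u(t+\sigma)-u(t)=f(t+\sigma)-f(t)-m(t)\bigl(\eta(t+\sigma)-\eta(t)\bigr)\\
+O\bigl(\sigma\|m(t+\sigma)-m(t)\|_{L^\infty}+\sigma^{1+\nu}(K(t)+K(t+\sigma))\bigr).
\end{multline*}
Translations are continuous in $L^1(0,T;C_0)$. So the supremum of
$|\sigma^{-1}(u(t+\sigma)-u(t))-\dot u(t)|$ on this graph tends to $0$ in $L^1_t$ as
$\sigma\to0$. By \eqref{max}, the same holds for the supremum over
$\Omega(t)\cap\Omega(t+\sigma)$. This proves the claim.

\emph{Step 2: traces.} Let $u\in L^\infty_tH^1(\cS)$ solve
$(\partial_t+v\cdot\partial)u=H$ with $H\in L^1_tC^0_zL^2_x$. Since
$\partial_t\eta=U\cdot N$, in the variables $(t,x,z)$ this equation reads
\[
D_tu=H-(v-U)\cdot\partial u .
\]
We have $|v-U|\les K|z|$. So the mean of the last term over $z\in(-\sigma,0)$ is
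$O(K\sigma^{1/2})$ in $L^2_x$. Letting $\sigma\to0$, we get
$D_t(u|_\Sigma)=H|_\Sigma$ in the sense of distributions.

\emph{Step 3: the velocity.} By \eqref{WW2} and Proposition \ref{vP}, Step 1 applies
with $u=\phi$, $m=B$ and $\dot u=-R$. Thus $\partial_tv=-\partial R$, which is
Euler's equation. Step 2 gives $D_tU=A$.

\emph{Step 4: the pressure.} Take $u=R$ and $f=g\eta+\mez|U|^2$. Then
$m=U\cdot\partial_yv|_\Sigma-A_y$. The regularity required in Step 1 follows from
Step 3, \eqref{CR} and Propositions \ref{vP} and \ref{propQ}. On $\Sigma$ we have
\[
D_tf=gB+U\cdot A=aU\cdot N=-v\cdot\partial P,\qquad
\partial_tf-m\,\partial_t\eta=D_tf-v\cdot\partial R=-\Theta .
\]
Hence $\partial_tR=Q-\Theta$. Since $\partial_tP=\partial_tR+v\cdot\partial R$, this
means that $(\partial_t+v\cdot\partial)P=Q$. Taking the gradient, we find
\[
(\partial_t+v\cdot\partial)\partial_i\wp=\partial_iQ-\partial_iv_k\,\partial_kP .
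\]
By \eqref{Dw}, the trace of the right-hand side is $\partial_iQ+a(\cD U)_i$. Step 2
gives the second equation of \eqref{system}. The bound on $D_tA$ follows from
Proposition \ref{propQ}.
\end{proof}

Since $V\in L^1(0,T;W^{1,\infty})$, its flow is bi-Lipschitz, and $D_t$ is the
derivative along its trajectories $x(t)$. In particular
\begin{equation}\label{along}
|A(t_2,x(t_2))-A(t_1,x(t_1))|\les\int_{t_1}^{t_2}K\,dt .
\end{equation}

\subsection{Frequency localization}

For $j\ge0$ set
\[
\lambda=2^j,\qquad\ell=\lambda^{-3/4},\qquad m_j=\lambda^{s-\mez}(1+\eps\lambda),
\qquad U_j=\Delta_jU,\qquad A_j=\Delta_jA .
\]
We extend $U_j$ to the half-space $\{z<0\}$ by
\[
w_j=\chi(z/\ell)\,\Delta_jv,\qquad\text{where }\chi\in C_0^\infty(-\delta,\delta),
\quad\chi(0)=1 .
\]

\begin{lemm}\label{loc}
One has
\begin{equation}\label{sysj}
D_tU_j=A_j+f^1_j,\qquad D_tA_j+a\cD U_j=f_j^2 ,
\end{equation}
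and there are numbers $e_j(t)$, with $\sum_jm_j^2e_j(t)^2\les1$, such that
\begin{alignat}{2}
\lambda^\mez\|U_j\|+\|A_j\|&\le e_j,\qquad&
\lambda^\mez\|f^1_j\|+\|f^2_j\|&\le Ke_j,\label{ej}\\
\lambda\|w_j\|+\|\partial_zw_j\|&\le e_j,&
\|\cL w_j\|&\le\lambda^{-\frac14}e_j .\label{wj}
\end{alignat}
\end{lemm}

\begin{proof}
The bounds in the first column follow from \eqref{sob}. By \eqref{system},
\[
f^1_j=-[\Delta_j,V]\cdot\nabla U,\qquad
f^2_j=-[\Delta_j,V]\cdot\nabla A-[\Delta_j,a\cD]U-\Delta_j(\partial Q|_\Sigma).
\]
The coefficients of $a\cD$ are components of $aN=A+ge_y$. So $[\Delta_j,a\cD]U$ is
a sum of terms of the form $[\Delta_j,A]\nabla U$. We apply \eqref{A6} to the three
commutators, with $(\tau,\rho,\beta)$ equal to $(s,1,0)$, $(s-\mez,1,\mez)$ and
$(s-\mez,\mez,0)$ respectively. Each of them is bounded by a multiple of
\[
\bigl(\|U\|_{W^{1,\infty}}+\|A\|_{C^{1/2}}\bigr)\bigl(\|U\|_s+\|A\|_{s-\mez}\bigr)\les K,
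\]
where we used \eqref{hold}. Proposition \ref{propQ} takes care of $\partial Q$.

Finally, since $\cL v=0$,
\[
\|\cL w_j\|\les\ell^{-1}\|\Delta_jv\|+\|[\Delta_j,\zeta]\partial_zv\|_{L^2(-\delta\ell<z<0)} .
\]
We have $\ell^{-1}=\lambda^{-1/4}\lambda$. By \eqref{A5}, the last term is at most a
multiple of
\[
\lambda^{-\frac14}\|\tD_j\partial_zv\|
+\|\partial_zv\|_{L^2(-\delta\ell,0;L^\infty)}\sum_{k\ge j-2}\|\Delta_k\zeta\| .
\]
The $L^6_zL^\infty$ bound in \eqref{sob} gives
$\|\partial_zv\|_{L^2(-\delta\ell,0;L^\infty)}\les\ell^{1/3}=\lambda^{-1/4}$. This
proves the last estimate, since $v\in X^s$ and $\zeta\in H^{s-1/2}_\eps$.
\end{proof}

\subsection{The energy estimate}

We take the supremum in time before summing over the frequencies, in the manner of
Chemin and Lerner (see \cite[Chapter 2]{BCD}). This will give the continuity in
time of the solutions. Set
\[
Y_j(t)=\lambda\|U_j(t)\|^2+\|A_j(t)\|^2,\qquad Y=\sum_{j\ge0}m_j^2\sup_{[0,T]}Y_j .
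\]

\begin{prop}\label{energy}
Assume that $a\ge c/2$ and $|A|\le L$ on $[0,T]\times\xR^d$, and that
$\int_0^TK\le1$. Then
\[
Y\le C_L\bigl(\|U(0)\|_s^2+\|A(0)\|_{s-\mez}^2\bigr)+C_M\Bigl(\int_0^TK\,dt\Bigr)^{1/2},
\]
where $C_L$ depends on $L$ but not on $M$, and $C_M$ depends on $M$ and $L$.
\end{prop}

\begin{proof}
Introduce
\[
E_j=\int\frac{|A_j|^2}{a}\,dx+\langle\cD U_j,U_j\rangle .
\]
By \eqref{recover} and Proposition \ref{eqs}, $D_ta$ and $D_tN$ are $O(K)$ in
$L^\infty$. So $[D_t,\cD]$ is a first order operator with coefficients $O(K)$.
We use the formula $\frac{d}{dt}\int f=\int(D_tf+f\,\nabla\cdot V)$ and the
symmetry of $\cD$ to get
\[
\frac{dE_j}{dt}=2\langle a^{-1}A_j,D_tA_j\rangle+2\langle\cD U_j,D_tU_j\rangle+O(KY_j).
\]
When we insert \eqref{sysj}, the two terms $\langle\cD U_j,A_j\rangle$ cancel. By
\eqref{ej}, $|dE_j/dt|\les Ke_j^2$.

Let $j\ge1$. By \eqref{green},
\[
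\langle\cD U_j,U_j\rangle=\|\partial w_j\|^2-\|\cL w_j\|^2 .
\]
Since $|\zeta|\le2L/c$, we also have
$\lambda\|U_j\|^2\le2\lambda\|w_j\|\|\partial_zw_j\|\le C_L\|\partial w_j\|^2$.
Together with \eqref{wj}, this gives
\[
Y_j\le C_L\bigl(E_j+\lambda^{-1/2}e_j^2\bigr),\qquad |E_j|\le C_LY_j .
\]
As $m_je_j\les1$, it follows that
\[
m_j^2\sup_{[0,T]}Y_j\le C_Lm_j^2Y_j(0)+C_M\lambda^{-1/2}+C_M\int_0^TKm_j^2e_j^2\,dt .
\]
We use this for $j\ge J$, where $J\ge1$. For $j<J$ we use the bound
$|dY_j/dt|\les\lambda^{1/2}Ke_j^2$, which comes directly from \eqref{sysj}.
Summing over $j$, we obtain
\[
Y\le C_L\sum_jm_j^2Y_j(0)+C_M\Bigl(2^{-J/2}+2^{J/2}\int_0^TK\,dt\Bigr).
\]
It remains to choose $J$ such that $2^{-J}$ is comparable to $\int_0^TK$.
\end{proof}

\section{Strichartz estimates}\label{S4}

Our goal is the following result.

\begin{theo}\label{strichartz}
Consider a solution of size $M$ on $[0,T]$ with $a\ge c/2$ and $\int_0^TK\le1$.
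Then, for every $\rho<s+\mu-d/2$ and every $j\ge0$,
\[
\|U_j\|_{L^p(0,T;L^\infty)}+\lambda^{-\mez}\|A_j\|_{L^p(0,T;L^\infty)}\les\lambda^{-\rho}.
\]
\end{theo}

By Bernstein's inequality we may assume that $j\ge3$. The symbol of $\tD_j$ is then
supported in an annulus $|\xi|\sim\lambda$. Notice also that $T\le1$, since
$K\ge1$.

\subsection{Constant coefficients}

In this paragraph $a\ge c/2$ and $N=(-\zeta,1)$ are bounded constants. Set
\[
\Lambda(\xi)=\sqrt{|N|^2|\xi|^2-(\zeta\cdot\xi)^2},\qquad\omega(\xi)=\sqrt{a\Lambda(\xi)} .
\]

\begin{lemm}\label{free}
For every $\gamma>0$,
$\|e^{it\omega(D)}\tD_ju\|_{L^p(0,1;L^\infty)}\les\lambda^{\frac d2-\frac1{2p}+\gamma}\|u\|$.
\end{lemm}

\begin{proof}
This is the usual $TT^*$ argument. A linear change of variables transforms $\omega$
into $|\xi|^{1/2}$, whose Hessian is non-degenerate. By stationary phase, the kernel
of $e^{it\omega(D)}\tD_j^2$ is bounded by
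$k(t)=C\lambda^d(1+\lambda^{1/2}|t|)^{-d/2}$. By Young's inequality, the square of
the operator norm is at most $\|k\|_{L^{p/2}(-1,1)}$. Since $dp\ge4$, this is
$O(\lambda^{d-1/p}\log\lambda)$.
\end{proof}

The operator $\cD$ is not positive, so the equation $\partial_t^2W+a\cD W=0$ is
ill-posed. The next lemma allows us to replace $\cD$ by $\Lambda(D)$.

\begin{lemm}\label{polar}
Let $w\in H^1(\cS)$ vanish at $z=-\delta$, and assume that $W=w|_{z=0}\in H^1$. Then
\[
\|\tD_j(\Lambda(D)-\cD)W\|\les\lambda^\mez\|\cL w\| .
\]
\end{lemm}

\begin{proof}
Take the Fourier transform in $x$ and set $\beta=-\zeta\cdot\xi/|N|^2$. Then
\[
|\widehat{\partial w}|^2=|N|^2|\partial_z\hat w+i\beta\hat w|^2+\frac{\Lambda^2}{|N|^2}|\hat w|^2
\ge2\Lambda|\hat w||\partial_z\hat w+i\beta\hat w|\ge\Lambda\,\partial_z|\hat w|^2 .
\]
Hence $\|\partial w\|^2\ge\langle\Lambda(D)W,W\rangle$, and \eqref{green} gives
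\[
\langle(\Lambda(D)-\cD)W,W\rangle\le\|\cL w\|^2 .
\]
The symbol of $\cD$ is $i\bigl((\xi,0)\otimes N-N\otimes(\xi,0)\bigr)$. It is
Hermitian, and its non-zero eigenvalues are $\pm\Lambda$. At the level of symbols
we thus have $0\le\Lambda-\cD\le2\Lambda$, and so
$(\Lambda-\cD)^2\le2\Lambda(\Lambda-\cD)$. The lemma follows by Plancherel's theorem.
\end{proof}

\subsection{Freezing the coefficients}

\begin{proof}[Proof of Theorem \ref{strichartz}]
Split $[0,T]$ into at most $\lambda^{1/4}+1$ intervals $I=[t_0,t_1]$ such that
\begin{equation}\label{short}
\int_IK\,dt\le\lambda^{-1/4}.
\end{equation}
Set $e=\lambda^{\mez-s}$, so that $e_j(t)\les e$. It is enough to prove that, on each
interval and for every $\gamma>0$,
\begin{equation}\label{goal}
\|(\lambda^\mez U_j,A_j)\|_{L^p(I;L^\infty)}\les\lambda^{\frac d2-\frac1{2p}+\gamma}e .
\end{equation}
Indeed, summing the $p$-th powers over the intervals costs a factor
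$\lambda^{1/(4p)}$.

\emph{Step 1: localization.} For $\alpha\in\xZ^d$, let $x_\alpha(t)$ be the
trajectory of $V$ with $x_\alpha(t_0)=\ell\alpha$. The flow and its inverse have
Lipschitz constants depending only on $d$. Take $\kappa\in C_0^\infty(\xR^d)$ real
and equal to $1$ on a large enough ball, and set
\[
(\Gamma_\alpha f)(t,x)=\kappa(x/\ell)f(t,x+x_\alpha(t)).
\]
Then at each time
\begin{equation}\label{overlap}
\sum_\alpha\|\Gamma_\alpha f\|^2\les\|f\|^2,\qquad
\|f\|_{L^\infty}\le\sup_\alpha\|\Gamma_\alpha f\|_{L^\infty}.
\end{equation}
The first inequality also holds with $\nabla\kappa$ in place of $\kappa$.

Let $a_\alpha$ and $N_\alpha$ be the values of $a$ and $N$ at $(t_0,\ell\alpha)$.
Let $\cD_\alpha$, $\cL_\alpha$, $\Lambda_\alpha$, $\omega_\alpha$ be the
corresponding constant coefficient operators. Let $t\in I$ and
$|x-x_\alpha(t)|\les\ell$. Since $A$ is bounded in $C^{1/3}$ and
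$\ell^{1/3}=\lambda^{-1/4}$, it follows from \eqref{recover}, \eqref{along} and
\eqref{short} that
\begin{equation}\label{freeze}
|a(t,x)-a_\alpha|+|N(t,x)-N_\alpha|\les\lambda^{-1/4},\qquad
|V(t,x)-V(t,x_\alpha(t))|\les K\lambda^{-3/4}.
\end{equation}

\emph{Step 2: the frozen equation.} We write $f_\alpha=O_2(C)$ when
$(\sum_\alpha\|f_\alpha\|^2)^{1/2}\les C$. One has
\[
\partial_t\Gamma_\alpha f=\Gamma_\alpha\bigl(D_tf-(V-V(t,x_\alpha(t)))\cdot\nabla f\bigr).
\]
We use \eqref{sysj}, \eqref{ej}, \eqref{overlap} and \eqref{freeze}, and the fact
that a derivative of the cut-off costs $\ell^{-1}=\lambda^{3/4}$. This gives
\begin{align*}
\partial_t\Gamma_\alpha U_j-\Gamma_\alpha A_j&=O_2(K\lambda^{-1/4}e),\\
\partial_t\Gamma_\alpha A_j+a_\alpha\cD_\alpha\Gamma_\alpha U_j&=O_2(K\lambda^{1/4}e).
\end{align*}
In the same way, by \eqref{wj},
\[
\cL_\alpha\Gamma_\alpha w_j
=O_2\bigl(\|\cL w_j\|+\lambda^{-1/4}\|\partial_zw_j\|+\ell^{-1}\|w_j\|\bigr)
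=O_2(\lambda^{-1/4}e).
\]
Lemma \ref{polar} then yields
$\tD_j(\Lambda_\alpha-\cD_\alpha)\Gamma_\alpha U_j=O_2(\lambda^{1/4}e)$. Since
$\omega_\alpha^2=a_\alpha\Lambda_\alpha$, the functions
\[
Z_\alpha=\tD_j(\Gamma_\alpha A_j+i\omega_\alpha\Gamma_\alpha U_j)
\]
satisfy
\[
(\partial_t-i\omega_\alpha)Z_\alpha=O_2(K\lambda^{1/4}e),\qquad Z_\alpha(t_0)=O_2(e).
\]

\emph{Step 3: summation.} All these functions have their spectrum in an annulus
$|\xi|\sim\lambda$, so the estimate of Lemma \ref{free} applies to them. By
Duhamel's formula, Minkowski's inequality and \eqref{short},
\[
\Bigl(\sum_\alpha\|Z_\alpha\|_{L^p(I;L^\infty)}^2\Bigr)^{1/2}
\les\lambda^{\frac d2-\frac1{2p}+\gamma}e .
\]
Since $p\ge2$, the left-hand side controls the $L^p(I)$ norm of
$\sup_\alpha\|Z_\alpha\|_{L^\infty}$. The symbols of $\tD_j$ and $\omega_\alpha$ are
real and even. Taking real and imaginary parts and using Bernstein's inequality,
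we get
\[
\|\tD_j\Gamma_\alpha f\|_{L^\infty}\les\|Z_\alpha\|_{L^\infty}
\qquad\text{for }f=(\lambda^\mez U_j,A_j).
\]
Finally $f=\tD_jf$, and $[\tD_j,\kappa(\cdot/\ell)]$ has norm
$O(1/(\lambda\ell))$ on $L^\infty$. Hence
\[
\|(1-\tD_j)\Gamma_\alpha f\|_{L^\infty}\les\lambda^{-\frac14}\|f\|_{L^\infty}
\les\lambda^{\frac d2-\frac14}e\le\lambda^{\frac d2-\frac1{2p}}e .
\]
By the second inequality in \eqref{overlap}, this proves \eqref{goal}.
\end{proof}

\begin{coro}\label{coro}
Under the same assumptions,
\[
\|(\eta,\psi)\|_{L^p(0,T;W^{r+1/2,\infty})}+\|U\|_{L^p(0,T;W^{r,\infty})}\les1 .
\]
Moreover there is $\gamma>0$, depending only on $s,r,d$, such that
$\int_IK\,dt\les|I|^\gamma$ for every interval $I\subset[0,T]$.
\end{coro}

\begin{proof}
Choose $r<r'<\rho<s+\mu-d/2$ with $2r'\notin\xZ$. Summing over $j$, we find that
$(U,A)$ is bounded in $L^p(0,T;C^{r'}\times C^{r'-1/2})$. By \eqref{recover} and the
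tame rules in H\"older spaces,
\[
\|(\eta,\psi)\|_{C^{r'+1/2}}\les1+\|U\|_{C^{r'}}+\|A\|_{C^{r'-1/2}} .
\]
This gives the first claim. Since $U$ and $A$ are bounded, we also have
\[
\|(U_j,\lambda^{-\mez}A_j)\|_{L^2(I;L^\infty)}\les\min(\lambda^{-\rho},|I|^\mez)
\le\lambda^{-(1-\gamma)\rho}|I|^{\gamma/2}.
\]
For the second claim, choose $\gamma$ with $(1-\gamma)\rho>r'$ and sum over $j$.
\end{proof}

\section{Cauchy problem}\label{S5}

\subsection{A priori estimates}

We call a solution \emph{regular} if $(\eta,\psi,U)$ is continuous with values in
$\cH^{s+1}$ and \eqref{depth} holds for some positive constant.

\begin{prop}\label{apriori}
For every $M_0$ there are $M$ and $T>0$, independent of $\eps$ and $\cO$, with the
following property. Consider a regular solution on $[0,T']$ with $T'\le T$. Assume
that its initial state has size $M_0$, satisfies \eqref{depth} with $3h/4$ in place
of $h$, and is such that $a(0)\ge3c/4$. Then, on $[0,T']$,
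\begin{equation}\label{boot}
\|\eta\|_{s+\mez}+\|\psi\|_{s+\mez}+\|U\|_s\le M,\quad
\int_0^tK\le1,\quad a\ge\frac c2,\quad\|\eta-\eta(0)\|_{L^\infty}\le\frac h4 .
\end{equation}
Moreover $Y\les1$, and the bounds of Corollary \ref{coro} hold.
\end{prop}

\begin{proof}
The quantities in \eqref{boot} depend continuously on time; for $\inf_xa$ this
follows from \eqref{along}. If $M>M_0$, the inequalities are strict at $t=0$. So it
suffices to assume \eqref{boot} on $[0,T'']\subset[0,T']$ and to show that the
inequalities are then strict.

By \eqref{sob} at time $0$, the norms $\|A(0)\|_{s-1/2}$ and
$L=1+\|A(0)\|_{L^\infty}$ are bounded in terms of $M_0$. By Corollary \ref{coro},
$\int_0^{T''}K\les T^\gamma$. By \eqref{WW2}, $\partial_t(\eta,\psi)$ is $O(1)$ in
$L^2\cap L^\infty$. If $T$ is small in terms of $M$, then \eqref{along} shows that
$|A|\le L$ and that the last three inequalities in \eqref{boot} are strict.

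Decreasing $T$, we deduce from Proposition \ref{energy} that $Y\le C(M_0)$. We may
also assume that $\|(\eta,\psi)\|\le M_0+1$. Now \eqref{recover}, \eqref{A2} and
\eqref{A3} bound the first quantity in \eqref{boot} by a constant $M_1$ which
depends on $M_0$ but not on $M$. We choose $M>\max(M_0,M_1)$ first, and then $T$.
\end{proof}

\subsection{Contraction estimate}

Consider two solutions of size $M$ in the same container, with $\eps=0$ and
$a_1,a_2\ge c/2$. Set
\[
\cE=\mez\int_{\Omega_1\cap\Omega_2}|v_1-v_2|^2
+\int_{\Omega_1\setminus\Omega_2}P_1+\int_{\Omega_2\setminus\Omega_1}P_2 .
\]
The idea of comparing the velocities on $\Omega_1\cap\Omega_2$, and of measuring the
distance between the surfaces by the pressure, is taken from \cite{IPTT}. There the
second part of the functional is a weighted integral of $|P_1-P_2|^2$ over the
boundary. With the volume integrals above, the main terms cancel exactly.

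\begin{prop}\label{contraction}
There is $\delta_0>0$, depending on $M$, such that on any time interval where
$\|\eta_1-\eta_2\|_{L^\infty}\le\delta_0$ one has
\[
\|v_1-v_2\|^2_{L^2(\Omega_1\cap\Omega_2)}+\|\eta_1-\eta_2\|^2\les\cE,\qquad
\frac{d\cE}{dt}\les(K_1+K_2)\,\cE .
\]
\end{prop}

\begin{proof}
By \eqref{taylor} there is $\delta_0\le\delta/2$ such that $P_i$ is comparable to
$\eta_i-y$ when $0<\eta_i-y\le\delta_0$. This gives the first inequality. By
Proposition \ref{propQ}, it also gives $|Q_i|\les K_iP_i$ in that region.

Set $\eta=\min(\eta_1,\eta_2)$, $N=(-\nabla\eta,1)$, $\Omega=\Omega_1\cap\Omega_2$,
$K=K_1+K_2$, $w=v_1-v_2$ and $\bar v=(v_1+v_2)/2$. Integrals in $dx$ are taken on
the graph of $\eta$. The function $\eta$ is Lipschitz in $(t,x)$, and
\begin{equation}\label{kin}
\partial_t\eta=v_i\cdot N\quad\text{almost everywhere on }\{\eta=\eta_i\}.
\end{equation}

\emph{Step 1: the kinetic part.} By Proposition \ref{eqs},
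$\partial_tw=-\partial(R_1-R_2)$, which is bounded in $L^2(\Omega)$. Moreover
$R_1-R_2=P_1-P_2+\bar v\cdot w$. Since $\phi_1-\phi_2$ is admissible, the bottom does
not contribute to Green's formula. Therefore
\begin{align*}
\frac{d}{dt}\,\mez\int_\Omega|w|^2
={}&-\int(R_1-R_2)\,w\cdot N\,dx+\mez\int|w|^2\partial_t\eta\,dx\\
={}&-\int(P_1-P_2)\,w\cdot N\,dx
-\int\bigl((\bar v\cdot w)(w\cdot N)-\tfrac12|w|^2\bar v\cdot N\bigr)dx\\
&+\mez\int|w|^2(\partial_t\eta-\bar v\cdot N)\,dx .
\end{align*}
Let $\chi=\chi(y-\eta)$ be a cut-off, equal to $1$ on the graph and to $0$ for
$y\le\eta-\delta/2$. On its support $|\partial v_i|\les K$. Since $\cL w=0$,
\eqref{rellich} with $X=\chi\bar v$ shows that the second integral is $O(K\cE)$. By
\eqref{kin}, the third one is at most a multiple of
\[
\int|w|^3dx=\int_\Omega\partial_y(\chi|w|^3)\les K\int_\Omega|w|^2\les K\cE .
\]

\emph{Step 2: the pressure part.} We have $\partial_tP_1=Q_1-\dv(P_1v_1)$, and $P_1$
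vanishes on the graph of $\eta_1$. Hence
\[
\frac{d}{dt}\int_{\{\eta<y<\eta_1\}}P_1
=\int_{\{\eta<y<\eta_1\}}Q_1+\int P_1\,(v_1\cdot N-\partial_t\eta)\,dx .
\]
On the graph of $\eta$, $P_1$ vanishes unless $\eta=\eta_2$. By \eqref{kin}, the
right-hand side is thus equal to $\int P_1\,w\cdot N\,dx+O(K\cE)$. In the same way,
the derivative of the last term of $\cE$ is $-\int P_2\,w\cdot N\,dx+O(K\cE)$. These
two integrals cancel the remaining term of Step 1.
\end{proof}

\subsection{Regularization of the data}

Mollifying $\eta_0$ and $\psi_0$ separately gives no obvious bound for $U_0$ in
$H^s$. Instead we keep the potential and lower the surface a little.

\begin{lemm}\label{approx}
Let $(\eta_0,\psi_0)$ be as in Theorem \ref{main}. There are $\sigma_n\to0$ and data
$(\eta_{0,n},\psi_{0,n})$ in the containers $\cO+\sigma_ne_y$ such that
$(\eta_{0,n},\psi_{0,n},U_{0,n})$ belongs to $H^\infty$ and tends to
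$(\eta_0,\psi_0,U_0)$ in $\cH^s$, and such that $a_{0,n}\to a_0$ uniformly.
\end{lemm}

\begin{proof}
Let $\sigma>0$ be small, and let $\eta\in H^\infty$ satisfy
$\|\eta-\eta_0\|_{L^\infty}\le\sigma/2$. Set $\psi(x)=\phi_0(x,\eta(x)-\sigma)$. In
the container $\cO+\sigma e_y$, the potential of $(\eta,\psi)$ is
$\phi_0(x,y-\sigma)$. So $U(x)=v_0(x,\eta(x)-\sigma)$.

The function $\phi_0$ belongs to $H^\infty$ on $\{-2\sigma<y-\eta_0<-\sigma/4\}$. By
\eqref{A4}, $\psi$ and $U$ belong to $H^\infty$. As $\eta\to\eta_0$ in $H^{s+1/2}$,
they tend in $H^{s+1/2}$ to the traces of $\phi_0$ and $v_0$ on $\{z=-\sigma\}$. As
$\sigma\to0$, these traces tend to $(\psi_0,U_0)$ in $H^{s+1/2}\times H^s$, because
$v_0\in X^s$ and $\nabla\phi_0=v_0'+\zeta_0v_{0,y}$ in the variables $(x,z)$. A
diagonal choice gives the convergence in $\cH^s$.

Finally, the function $P(x,y+\sigma)-P_0(x,y)=R(x,y+\sigma)-R_0(x,y)-g\sigma$ is
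admissible under the graph of $\eta-\sigma$. On this graph it equals
$-P_0=O(\sigma)$. By \eqref{max} it is $O(\sigma)$ everywhere. Comparing
\eqref{taylor} for the two states, we get $|a-a_0|\,|z|\les|z|^{5/4}+\sigma$ for small
$|z|$. Hence $|a-a_0|\les\sigma^{1/5}$.
\end{proof}

\subsection{Existence and uniqueness}\label{S54}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Two solutions as in the theorem are solutions of size $M$ for some
$M$, with $\eps=0$. Indeed $K\in L^1(0,T)$, because $p\ge2$ and $1+\nu\le r$. Suppose
that they coincide at some time. By Proposition \ref{contraction} and Gronwall's
lemma, $\cE=0$ for slightly larger times. Then $\eta_1=\eta_2$ and $v_1=v_2$, and so
$\psi_1=\psi_2$ since both belong to $L^2$. By continuity the solutions coincide on
$[0,T]$.

\emph{Existence, Step 1: a common lifespan.} Take the data of Lemma \ref{approx}, and
let $M_0$ exceed all their $\cH^s$ norms by $1$. For each $n$ there is $\eps_n>0$
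such that the $n$-th datum has size $M_0$ for $\eps=\eps_n$. For large $n$, it also
satisfies the other assumptions of Proposition \ref{apriori}. Let $M$ and $T$ be
given by that proposition. They do not depend on $n$.

Fix $n$, and let $T^*$ be the supremum of the times $T'\le T$ for which there is a
regular solution on $[0,T']$. By Theorem \ref{smooth}, $T^*>0$. By Proposition
\ref{apriori} and uniqueness, these solutions define a single solution on $[0,T^*)$,
which satisfies \eqref{boot} and $Y\les1$ with $\eps=\eps_n$. By \eqref{sysj},
Corollary \ref{coro} and \eqref{WW2},
\begin{equation}\label{equi}
\|(U_j,A_j)(t)-(U_j,A_j)(t')\|\le C_j|t-t'|^\gamma,\qquad
\|\partial_t(\eta,\psi)\|_{L^2\cap L^\infty}\les1,
\end{equation}
where $C_j$ depends only on $j$ and $M$.

Since $Y$ is finite and $\eps_n>0$, the series $\sum_j(U_j,A_j)$ converges in
$H^{s+1}\times H^{s+1/2}$, uniformly in time. By \eqref{equi}, $(U,A)$ extends
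continuously to $[0,T^*]$ with values in this space. By \eqref{recover},
$(\eta,\psi,U)$ extends continuously with values in $\cH^{s+1}$. By Lemma \ref{limit},
its value at $T^*$ satisfies the assumptions of Theorem \ref{smooth}, so the solution
can be continued past $T^*$. Hence $T^*=T$, and we have a regular solution
$(\eta_n,\psi_n)$ on $[0,T]$.

\emph{Step 2: the limit.} From now on $\eps=0$. The bounds of Proposition
\ref{apriori} and \eqref{equi} hold uniformly in $n$. By Ascoli's theorem, a
subsequence of $(\eta_n,\psi_n)$ converges locally uniformly on $[0,T]\times\xR^d$ to
some $(\eta,\psi)$. We apply Lemma \ref{limit} at each time, with $b=\eta_0-h$. It
shows that $(\eta,\psi)(t)$ is a state in $\cO$, and that
$(\zeta_n,U_n,A_n)(t)\to(\zeta,U,A)(t)$ locally uniformly. So we can pass to the limit
in the integrated form of \eqref{WW2}. Properties 3 and 4 follow from \eqref{boot}.

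By Fatou's lemma, the limit satisfies the $L^p$ bounds of Corollary \ref{coro}, the
estimates \eqref{equi}, and $Y<\infty$. As in Step 1, the last two facts imply that
$(U,A)\in C^0([0,T];H^s\times H^{s-1/2})$. By \eqref{recover},
$(\eta,\psi,U)\in C^0([0,T];\cH^s)$. This completes the proof.
\end{proof}

\appendix
\section{Classical estimates}\label{app}

\subsection{Products and composition}

The following rules hold uniformly in $\eps\in[0,1]$:
\begin{align}
\|fg\|_\tau&\le C\bigl(\|f\|_{L^\infty}\|g\|_\tau+\|g\|_{L^\infty}\|f\|_\tau\bigr)
&&(\tau>0),\label{A1}\\
\|fg\|_\tau&\le C\|f\|_{s-\mez}\|g\|_\tau&&(0\le\tau\le s-\tfrac12),\label{A2}\\
\|F(f)\|_\tau&\le C(F,\|f\|_{L^\infty})\|f\|_\tau
&&(\tau>0,\ F\in C^\infty,\ F(0)=0).\label{A3}
\end{align}
For $\eps=0$ see \cite[Chapter 2]{BCD}. The rules \eqref{A1} and \eqref{A3} also hold
in H\"older spaces, and $f\mapsto F(f)$ is continuous on $H^\tau$ for $\tau>d/2$. For
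$\eps>0$, one gets \eqref{A1} and \eqref{A3} by adding the estimates for $\tau$ and
$\tau+1$, and \eqref{A2} by Leibniz's rule.

If $\tau>d/2$ and $k$ is large enough in terms of $\tau$, then
\begin{equation}\label{A4}
\|\Phi(\cdot,\eta(\cdot))\|_\tau\le C(\|\eta\|_\tau)\|\Phi\|_{H^k(\xR^{d+1})},
\end{equation}
and $\Phi(\cdot,\eta(\cdot))$ depends continuously on $\eta$ in $H^\tau$. To see this,
write $\Phi(x,\eta(x))=\frac1{2\pi}\int\hat\Phi(x,\xi)e^{i\xi\eta(x)}d\xi$. The
constant in \eqref{A3} involves finitely many derivatives of $F$, so
$\|e^{i\xi\eta}-1\|_\tau$ grows polynomially in $\xi$. One concludes by \eqref{A1} and
dominated convergence.

\subsection{Commutators}

Let $\varphi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$. Set $S_j=\varphi(2^{-j}D)$ for $j\ge0$ and $S_j=0$ for $j<0$. Set
$\Delta_j=S_j-S_{j-1}$ and $\tD_j=S_{j+2}-S_{j-3}$.

\begin{lemm}
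Let $0<\rho\le1$. Then
\begin{equation}\label{A5}
\|[\Delta_j,b]f\|\le C2^{-j\rho}\|b\|_{W^{\rho,\infty}}\|\tD_jf\|
+C\sum_{k\ge j-2}\|\Delta_kb\|\,\|S_{k+4}f\|_{L^\infty}.
\end{equation}
Let $\mathcal C_\tau(b,f)$ be the $\ell^2$ norm of the sequence
$2^{j\tau}(1+\eps2^j)\|[\Delta_j,b]f\|$. For $\tau>0$ and $\beta\ge0$,
\begin{equation}\label{A6}
\mathcal C_\tau(b,f)\le C\|b\|_{W^{\rho,\infty}}\|f\|_{\tau-\rho}
+C\|b\|_{\tau+\beta}\sup_{k\ge0}2^{-k\beta}\|S_kf\|_{L^\infty}.
\end{equation}
If $s>d/2+3/4$ and $0<\tau\le s-\mez$, then
\begin{equation}\label{A7}
\mathcal C_\tau(b,f)\le C\|b\|_{s-\mez}\|f\|_{\tau-\frac14}.
\end{equation}
\end{lemm}

\begin{proof}
Looking at the spectra, we find
\[
[\Delta_j,b]f=[\Delta_j,S_{j-3}b]\tD_jf-(b-S_{j-3}b)\Delta_jf
+\sum_{k\ge j-2}\Delta_j(\Delta_kb\,S_{k+4}f).
\]
We estimate the first term by writing out the kernel of $\Delta_j$, and the second
one by $\|b-S_{j-3}b\|_{L^\infty}\le C2^{-j\rho}\|b\|_{W^{\rho,\infty}}$. This proves
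\eqref{A5}. Since $\tau>0$, Young's inequality for sequences gives \eqref{A6}. For
\eqref{A7}, take $\rho=1/4$ and $\beta=s-\mez-\tau$. Then
$d/2-(\tau-\frac14)<\beta$, so Bernstein's inequality gives
$\|S_kf\|_{L^\infty}\le C2^{k\beta}\|f\|_{\tau-1/4}$.
\end{proof}

\subsection{Elliptic regularity}

We use the interior estimates for Poisson's equation, the $H^k$ regularity of the
Dirichlet problem with smooth coefficients, and the following Schauder estimate
\cite[Theorem 8.32 and Corollary 8.36]{GT}. Let $\mathcal B$ be the unit ball or the
unit half-ball, and let $0<\beta<1$. Let $(c_{ik})$ be a uniformly elliptic matrix
with entries in $C^\beta(\mathcal B)$. Let $u\in H^1(\mathcal B)$ be a weak solution of
$\partial_i(c_{ik}\partial_ku)=F_0+\partial_iF_i$, which vanishes on the flat part of
the boundary if there is one. Then
\begin{equation}\label{schauder}
\|u\|_{C^{1+\beta}(\mez\mathcal B)}\le C\Bigl(\|u\|_{L^\infty(\mathcal B)}
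+\|F_0\|_{L^\infty(\mathcal B)}+\sum_{i\ge1}\|F_i\|_{C^\beta(\mathcal B)}\Bigr),
\end{equation}
where $C$ depends only on $d$, $\beta$, the ellipticity constant and the $C^\beta$
norms of the coefficients.

\begin{thebibliography}{99}
\small

\bibitem{Ai1} A.~Ai. Low regularity solutions for gravity water waves.
\emph{Water Waves}, 1, 2019. arXiv:1712.07821.

\bibitem{Ai2} A.~Ai. Low regularity solutions for gravity water waves II: the 2D case.
\emph{Ann. PDE}, 6, 2020. arXiv:1811.10504.

\bibitem{AIT} A.~Ai, M.~Ifrim and D.~Tataru. Two-dimensional gravity waves at low
regularity I: Energy estimates. \emph{Ann. Inst. H. Poincar\'e C Anal. Non
Lin\'eaire}, 43:541--614, 2026.

\bibitem{ABZ3} T.~Alazard, N.~Burq and C.~Zuily. On the Cauchy problem for gravity
water waves. \emph{Invent. Math.}, 198:71--163, 2014.

\bibitem{ABZ} T.~Alazard, N.~Burq and C.~Zuily. Strichartz estimates and the Cauchy
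problem for the gravity water waves equations. \emph{Mem. Amer. Math. Soc.},
256(1229), 2018. arXiv:1404.4276.

\bibitem{BC} H.~Bahouri and J.-Y.~Chemin. \'Equations d'ondes quasilin\'eaires et
estimations de Strichartz. \emph{Amer. J. Math.}, 121:1337--1377, 1999.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier analysis and
nonlinear partial differential equations}. Springer, 2011.

\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov. Strichartz inequalities and the
nonlinear Schr\"odinger equation on compact manifolds. \emph{Amer. J. Math.},
126:569--605, 2004.

\bibitem{CL} D.~Christodoulou and H.~Lindblad. On the motion of the free surface of a
liquid. \emph{Comm. Pure Appl. Math.}, 53:1536--1602, 2000.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic partial differential
equations of second order}. Second edition, Springer, 1983.

\bibitem{IPT} M.~Ifrim, B.~Pineau and D.~Tataru. Rough global solutions for 3D gravity
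waves with nonlocalized data. arXiv:2611.36584.

\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru and M.~A.~Taylor. Sharp Hadamard local
well-posedness, enhanced uniqueness and pointwise continuation criterion for the
incompressible free boundary Euler equations. arXiv:2309.05625.

\bibitem{Lannes} D.~Lannes. Well-posedness of the water-waves equations.
\emph{J. Amer. Math. Soc.}, 18:605--654, 2005.

\bibitem{dP} T.~de Poyferr\'e. A priori estimates for water waves with emerging
bottom. arXiv:1612.04103.

\bibitem{Tataru} D.~Tataru. Strichartz estimates for second order hyperbolic operators
with nonsmooth coefficients III. \emph{J. Amer. Math. Soc.}, 15:419--442, 2002.

\bibitem{Wu2} S.~Wu. Well-posedness in Sobolev spaces of the full water wave problem
in 2-D. \emph{Invent. Math.}, 130:39--72, 1997.

\bibitem{Wu3} S.~Wu. Well-posedness in Sobolev spaces of the full water wave problem
in 3-D. \emph{J. Amer. Math. Soc.}, 12:445--495, 1999.

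\end{thebibliography}
\end{document}
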